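\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\dens}{dens}
\DeclareMathOperator{\tr}{tr}
\newcommand{\lord}{\ord_\ell}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\D}{\mathbb D}
\newcommand{\OO}{\mathcal O}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}

\title[Reduction of points over finitely generated fields]{On the reduction of points on abelian varieties and tori over finitely generated fields}
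\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider finitely many points on products of abelian varieties and tori, and a rational prime $\ell$. Over a number field, Perucca determined which $\ell$-adic valuations the orders of their reductions take on a set of primes of positive density. We prove that her criterion holds over every infinite finitely generated field and for every $\ell$, including $\ell$ equal to the characteristic. We also replace positivity by a lower bound which has the best possible exponent and, in characteristic zero, is uniform in $\ell$. For the primes at which the $\ell$-part of the reduction is prescribed, we determine the density up to a bounded factor.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be an infinite field, finitely generated over its prime field, and call $p\geq 0$ its characteristic. Choose a normal domain $\OO$ which is finitely generated as a ring and has fraction field $K$. By a \emph{prime of $K$} we mean a maximal ideal $\p$ of $\OO$; its residue field $k_\p$ is finite. A set of primes is \emph{negligible} if it is not Zariski dense in $\Spec\OO$. For a global field this means that the set is finite. We write $\dens$ for the Dirichlet density. If $p=0$, all densities in this paper are also natural densities.

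Suppose that $G$ is an algebraic group over $K$ which is the product of an abelian variety and a torus, and that $R\in G(K)$. Outside a negligible set of primes, the reduction $(R\bmod\p)$ is defined and has finite order. We denote by $\lord$ the $\ell$-adic valuation of the order of a point. Let $G_R$ be the Zariski closure of $\Z R$, and let $G^0_R$ and $G^1_R$ be its connected components through $0$ and through $R$. Call $b_\ell$ the dimension over $\F_\ell$ of the $\ell$-torsion of $G^0_R(\bar K)$. For $\ell\neq p$ this is the first Betti number of $G^0_R$, and for $\ell=p$ it is the $p$-rank.

Over number fields, Perucca \cite[Theorem 1]{Per11} considered the primes at which the orders of several points have given $\ell$-adic valuations. She showed that they form either a finite set or a set of positive density, and that the torsion points of $G^1_R$ decide which case occurs. Our main result removes the assumption on the field and makes the positivity quantitative:

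\begin{thm}\label{mainintro}
Let $K$ be an infinite finitely generated field and let $I=\{1,\ldots,n\}$. For $i\in I$, take a product $G_i$ of an abelian variety and a torus over $K$, and a point $R_i\in G_i(K)$. Put $G=\prod_i G_i$ and $R=(R_1,\ldots,R_n)$. Let $\ell$ be any rational prime, possibly the characteristic of $K$. For all integers $a_1,\ldots,a_n\geq0$, the set
$$\Gamma=\{\p:\ \forall i\in I\ \ \lord(R_i\bmod\p)=a_i\}$$
has a density. If no torsion point $T=(T_1,\ldots,T_n)$ of $G^1_R(\bar K)$ satisfies $\lord T_i=a_i$ for all $i$, then $\Gamma$ is negligible. If such a point exists, then
$$\dens\Gamma\ \geq\ c\cdot \ell^{-b_\ell\max_i a_i},$$
where $c>0$ does not depend on $a_1,\ldots,a_n$. In characteristic zero, $c$ does not depend on $\ell$ either.
\end{thm}

The exponent cannot be improved, see Example~\ref{sharp}. In positive characteristic, a constant independent of $\ell$ would imply that there are only finitely many Wieferich primes, and the natural density need not exist. See Example~\ref{charp}.

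As in \cite{Per11}, one can prescribe more than the order. At every \emph{good} prime $\p$, the $\ell$-primary component of $(R\bmod\p)$ lifts to a point $T\in G(\bar K)$ of $\ell$-power order, unique up to Galois conjugation. The class of $T$ is called the $\ell$-part of $(R\bmod \p)$. Good primes are defined in Section~\ref{prelim}. The other primes form a negligible set, and every prime of good reduction not containing $\ell$ is good. Let $\Gamma(T)$ be the set of good primes at which the $\ell$-part is the class of $T$. The following result sharpens \cite[Theorem 2]{Per11}:

\begin{thm}\label{sizeintro}
Let $K$, $G$ and $R$ be as above. There is an integer $\kappa\geq1$, depending only on them, such that the following holds for every rational prime $\ell$ and every $T\in G(\bar K)$ of $\ell$-power order. The set $\Gamma(T)$ is non-empty if and only if $T$ is the $\ell$-primary component of a torsion point of $G^1_R(\bar K)$. In that case
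$$\binom{2b_\ell}{b_\ell}^{-1}\frac{1}{N(T)}\ \leq\ \dens\Gamma(T)\ \leq\ \frac{\ell^{v_\ell(\kappa)}}{N(T)},\qquad\text{where}\quad N(T)=\min_{\p\in\Gamma(T)}\#G^0_R(k_\p)[\ell^\infty].$$
If $\ell\nmid\kappa$, then $N(T)$ is the largest power of $\ell$ which divides $\#G^0_R(k_{\mathfrak w})$ for all primes $\mathfrak w$ of $K(T)$ outside a negligible set.
\end{thm}

In particular, if one good prime $\p$ belongs to the set $\Gamma$ of Theorem~\ref{mainintro}, then $\Gamma$ has density at least $4^{-b_\ell}/\#G(k_\p)[\ell^\infty]$. To our knowledge, the estimates in Theorems~\ref{mainintro} and~\ref{sizeintro} are new also for number fields. In the body of the paper we treat finitely many rational primes at the same time.

Both theorems rest on the following statement of Kummer theory. Here and below, torsion groups and Tate modules are formed with $\bar K$-points, also for $\ell=p$, and $\Gal_K=\Aut(\bar K/K)$.

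\begin{thm}\label{kummer}
Let $K$ be an infinite finitely generated field, let $H$ be a product of an abelian variety and a torus over $K$, and let $P\in H(K)$ be such that $\Z P$ is Zariski dense in $H$. Call $\mathcal N$ the subgroup of $\Gal_K$ fixing every torsion point of $H(\bar K)$. Then the Kummer map of $P$,
$$\xi:\mathcal N\longrightarrow\prod_{\ell}T_\ell H,$$
has open image. The product runs over all rational primes, including the characteristic.
\end{thm}

For number fields, Theorem~\ref{kummer} is due to Ribet \cite{Ribet} and Bertrand \cite{Bertrand}. See also \cite{Arboreal} for abelian varieties and a fixed $\ell$ in characteristic zero. For $\ell\neq p$ we follow Ribet's method, with a vanishing lemma modelled on Serre's eigenvalue criterion \cite{Serre71} in place of the homotheties. For $\ell=p$ we adapt the argument by which Ambrosi \cite{Ambrosi} studied the points of abelian varieties over the perfect closure of $K$. It depends on the minimal slope theorem of Tsuzuki \cite{Tsuzuki} and D'Addezio \cite{DAddezio}, and on a theorem of de Jong \cite{dJ98}.

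The idea of reading the $\ell$-part from the Galois action on division points goes back to Pink \cite{Pink} and to Jones and Rouse \cite{JonesRouse}. Over number fields, Lombardo and Perucca \cite{LP} and Bruin and Perucca \cite{BP} expressed the density of the primes with order coprime to a given integer as an integral, and proved that it is rational. Theorem~\ref{formula} is a variant of their formula. To estimate the integral we use a covering argument in the style of Meshulam's uncertainty inequality \cite{Meshulam}.

Non-split semi-abelian varieties are covered only for $\ell=p$, in Remark~\ref{semiab}. Theorem~\ref{kummer} does not hold for all of them, because of the deficient points of Jacquinot and Ribet \cite{JacquinotRibet}.

\section{Preliminaries}\label{prelim}

We keep $K$, $G$ and $R$ as in the introduction. Fix a non-empty finite set $S$ of rational primes, which may contain $p$, and call $m$ the product of its elements.

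The Dirichlet density of a set $\Gamma$ is the limit of $\sum_{\p\in\Gamma}(\#k_\p)^{-s}/\sum_{\p}(\#k_\p)^{-s}$ as $s$ decreases to $\dim\OO$. For the natural density, the primes are ordered by $\#k_\p$. Negligible sets have density zero, so we may invert a non-zero element of $\OO$ when convenient. The Chebotarev Density Theorem holds for finite Galois extensions of $K$ with the Dirichlet density \cite{Serre65}, and if $p=0$ also with the natural density \cite[Chapter 9]{SerreNX}.

The group $G_R$ is smooth, being the closure of a group of rational points. Write $H=G^0_R$, and call $n_R$ the order of the cyclic group $G_R/H$. Let $A$ and $B$ be the images of $H$ in the abelian and in the toric factor of $G$. The group $(A\times B)/H$ is a quotient both of the abelian variety $A$ and of the torus $B$, so it is trivial. Thus $H=A\times B$. Put $b=2\dim A+\dim B$. Then $b_\ell=b$ for $\ell\neq p$, and $b_p\leq b$.

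Since $H(\bar K)$ is divisible, there is $P\in H(\bar K)$ with $n_RP=n_RR$. We fix $P$ and set $X=R-P$. Then $X$ lies in $G^1_R(\bar K)$ and has order $n_R$, and $\Z P$ is Zariski dense in $H$. Write $X=X_S+X'$, where $X_S\in G[m^\infty]$ and the order of $X'$ is coprime to $m$. The $S$-primary components of the torsion points of $G^1_R(\bar K)$ form the Galois-stable set
$$\Omega=X_S+H[m^\infty].$$

After inverting an element of $\OO$ which does not depend on $S$, we have \emph{good reduction} everywhere, in the following sense: $G$ extends to the product of an abelian scheme and a torus over $\OO$, $H$ extends to a closed subgroup scheme of the same kind, and $R\in G(\OO)$. Let $\bar\OO$ be the integral closure of $\OO$ in $\bar K$. Multiplication by a positive integer is finite and flat on $G$ and on $H$. Hence every point of $G(\bar K)$ with a positive multiple in $\Z R$ lies in $G(\bar\OO)$.

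Let $\q$ be a maximal ideal of $\bar\OO$ over $\p$. Its residue field is an algebraic closure $\bar k_\p$ of $k_\p$. A \emph{Frobenius element} at $\q$ is an element of $\Gal_K$ which stabilizes $\q$ and induces the Frobenius of $\bar k_\p/k_\p$. We call $\p$ \emph{good} (for $S$) if reduction modulo $\q$ is injective on $G[m]$. This does not depend on $\q$.

\begin{lem}\label{good}
The primes which are not good contain $m$ and form a negligible set. If $\p$ is good, reduction modulo $\q$ is injective on $G[m^\infty]$ and maps $H[m^\infty]$ onto $H(\bar k_\p)[m^\infty]$.
\end{lem}
\begin{proof}
The kernel of $[m]$ is \'etale where $m$ is invertible, so primes not containing $m$ are good. A non-zero point of the finite group $G[m]$ meets the zero section along a non-zero ideal of $\bar\OO$, and such an ideal contains a non-zero element of $\OO$. This proves the first assertion.

Injectivity on $G[m]$ implies injectivity on $G[m^\infty]$. The kernel of $[m^k]$ on $H$ is finite and flat over $\bar\OO$, so each of its irreducible components dominates $\Spec\bar\OO$. As $\bar\OO$ is normal with algebraically closed fraction field, each component is the image of a section. This gives the surjectivity.
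\end{proof}

Let $\phi$ be a Frobenius element over a good prime $\p$, and let $\ell\in S$. By Lemma~\ref{good}, the eigenvalues of $\phi$ on $T_\ell A$ are roots of the characteristic polynomial of the Frobenius endomorphism of $(A\bmod\p)$. By Weil's theorem they are algebraic numbers all of whose complex absolute values equal $(\#k_\p)^{1/2}$. The eigenvalues on $T_\ell B$ are $\#k_\p$ times roots of unity. In particular, $1$ is not an eigenvalue on $T_\ell H$.

We now introduce an affine space of division points. Let $V$ be the group of sequences $(Z_k)_{k\geq0}$ in $H[m^\infty]$ with $mZ_{k+1}=Z_k$, and let $\Lambda$ be the subgroup defined by $Z_0=0$. Then
$$\Lambda=\prod_{\ell\in S}T_\ell H,\qquad V=\prod_{\ell\in S}V_\ell H,\qquad\text{where } V_\ell H=T_\ell H\otimes\Q.$$
Let $H'$ consist of the points of $G_R(\bar K)$ whose image in $G_R/H$ has order coprime to $m$. This group is Galois-stable and $m$-divisible, it satisfies $H'[m^\infty]=H[m^\infty]$, and it contains $R-T$ for every $T\in\Omega$. Define
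$$E_T=\{(Z_k)_{k\geq0}:\ Z_k\in H',\ \ mZ_{k+1}=Z_k,\ \ Z_0=R-T\},\qquad E=\bigcup_{T\in\Omega}E_T.$$
Then $E$ is a torsor under $V$, the sets $E_T$ are the orbits of $\Lambda$, and $\Gal_K$ acts continuously on $E$ by affine maps.

Call $\sigma\in\Gal_K$ \emph{regular} if $\sigma-1$ is invertible on $V$. The regular elements form an open set. Put
$$h(\sigma)=[\Lambda:(\sigma-1)\Lambda]=\prod_{\ell\in S}|\det(\sigma-1\mid V_\ell H)|_\ell^{-1},$$
so that $h(\sigma)$ is finite exactly when $\sigma$ is regular. A regular $\sigma$ has a unique fixed point in $E$, namely $e-(\sigma-1)^{-1}(\sigma e-e)$ for any $e\in E$. Let $\tau(\sigma)$ be the element $T\in\Omega$ such that this fixed point lies in $E_T$. The functions $h$ and $\tau$ are locally constant on the regular elements. Moreover $h$ is a class function, $\sigma$ fixes $\tau(\sigma)$, and $\tau(\gamma\sigma\gamma^{-1})=\gamma\tau(\sigma)$.

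\begin{lem}\label{frob}
Let $\p$ be good and let $\phi$ be a Frobenius element at an ideal $\q$ over $\p$. Then $\phi$ is regular and $h(\phi)=\#H(k_\p)[m^\infty]$. The point $\tau(\phi)$ is the only $T\in G[m^\infty]$ such that $(R-T\bmod\q)$ has order coprime to $m$.
\end{lem}
\begin{proof}
We have seen that $\phi$ is regular. The number $h(\phi)$ is the order of the kernel of $\phi-1$ on $V/\Lambda=H[m^\infty]$, which is isomorphic to $H(k_\p)[m^\infty]$ by Lemma~\ref{good}. Let $(Z_k)$ be the fixed point of $\phi$ in $E$. All points $(Z_k\bmod\q)$ lie in the finite group $G(k_\p)$. So $(R-\tau(\phi)\bmod\q)$ is divisible by every power of $m$ in this group, and its order is coprime to $m$. Uniqueness follows from Lemma~\ref{good}.
\end{proof}

The \emph{$S$-part} of $(R\bmod\p)$ is the Galois orbit of $\tau(\phi)$. It depends only on the good prime $\p$, and it is contained in $\Omega$. For a Galois-stable subset $\mathcal T$ of $G[m^\infty]$, let $\Gamma(\mathcal T)$ be the set of good primes whose $S$-part is contained in $\mathcal T$. If $\mathcal T$ is the orbit of a point $T$ we write $\Gamma(T)$.

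\section{On the existence of the density}

For a closed subgroup $U$ of $\Gal_K$ we denote by $\mu_U$ its Haar measure of total mass one, and we write $\mu$ if $U=\Gal_K$.

Put $D=\max_{\ell\in S}\binom{2b_\ell}{b_\ell}$. If $\#S=1$, let $C=D$. Otherwise let $C$ be the largest number of vertices of a complete graph whose edges can be coloured with $\#S$ colours with no monochromatic complete subgraph on $D^2+1$ vertices. By Ramsey's theorem, $C$ is bounded in terms of $b$ and $\#S$.

The next lemma is used both for the existence of the density and for its size.

\begin{lem}\label{cover}
Let $U$ be a closed subgroup of $\Gal_K$. Let $\sigma\in\Gal_K$ be regular and such that $h(\sigma)\leq h(u\sigma)$ for all $u\in U$. Then the set $Y=\{u\in U: h(u\sigma)=h(\sigma)\}$ satisfies $\mu_U(Y)\geq 1/C$.
\end{lem}
\begin{proof}
Let $u_1,\ldots,u_k\in U$ be such that $u_j\notin u_iY$ whenever $i<j$. It is enough to prove that $k\leq C$, because for a maximal such sequence the sets $u_iY$ cover $U$.

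For $\ell\in S$ consider the $k\times k$ matrix over $\Q_\ell$ with entries
$$M^\ell_{ij}=\frac{\det(1-u_i^{-1}u_j\sigma\mid V_\ell H)}{\det(1-\sigma\mid V_\ell H)}.$$
Apply the identity $\det(1-xy)=\sum_r(-1)^r\tr(\wedge^rx\cdot\wedge^ry)$ with $x=u_i^{-1}$ and $y=u_j\sigma$. It shows that the rank of $M^\ell$ is at most $\sum_r\binom{b_\ell}{r}^2\leq D$. The diagonal entries are $1$. Furthermore
$$\prod_{\ell\in S}|M^\ell_{ij}|_\ell=\frac{h(\sigma)}{h(u_i^{-1}u_j\sigma)}\leq1$$
for all $i,j$, and the inequality is strict if $i<j$.

If $S=\{\ell\}$, the matrix $M^\ell$ has entries in $\Z_\ell$ and is unitriangular modulo $\ell$. So it is invertible and $k\leq D$.

In general, for $i\neq j$ there is some $\ell\in S$ with $|M^\ell_{ij}M^\ell_{ji}|_\ell<1$. Colour the edge $\{i,j\}$ with such an $\ell$. The matrix $(M^\ell_{ij}M^\ell_{ji})_{i,j}$ has rank at most $D^2$, and on a monochromatic set of colour $\ell$ it is congruent to the identity modulo $\ell$. Such a set therefore has at most $D^2$ elements, and $k\leq C$.
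\end{proof}

\begin{cor}\label{null}
The set $\mathcal Z$ of non-regular elements of $\Gal_K$ has measure zero.
\end{cor}
\begin{proof}
Let $U$ be an open normal subgroup. By the Chebotarev Density Theorem, each coset of $U$ contains a Frobenius element over a good prime. So $h$ attains a finite minimum on the coset. Applying Lemma~\ref{cover} to the cosets which meet $\mathcal Z$, we get $\mu(\mathcal Z)\leq(1-1/C)\,\mu(U\mathcal Z)$. Since $\mathcal Z$ is closed, $\mu(U\mathcal Z)$ tends to $\mu(\mathcal Z)$ as $U$ shrinks. Hence $\mu(\mathcal Z)=0$.
\end{proof}

\begin{thm}\label{exist}
For every Galois-stable subset $\mathcal T$ of $G[m^\infty]$, finite or infinite, the set $\Gamma(\mathcal T)$ has density $\mu(\tau^{-1}(\mathcal T))$. If $p=0$, this is a natural density.
\end{thm}
\begin{proof}
The set $\tau^{-1}(\mathcal T)$ is open and stable under conjugation. For an open normal subgroup $U$, consider the union of the cosets of $U$ contained in it. This union is stable under conjugation, and its measure tends to $\mu(\tau^{-1}(\mathcal T))$ as $U$ shrinks. By the Chebotarev Density Theorem, the lower density of $\Gamma(\mathcal T)$ is at least $\mu(\tau^{-1}(\mathcal T))$. The same holds for the complement of $\mathcal T$. The two sets of primes are disjoint, and the two measures add up to $1$ by Corollary~\ref{null}.
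\end{proof}

\section{On the image of the Kummer map}

In this section we prove Theorem~\ref{kummer}. We use the notation of that theorem and write $H=A\times B$ as before. Replacing $K$ by a finite extension can only shrink the image of $\xi$, so we assume that the torus $B$ is split. We choose $\OO$ so that $H$, $P$ and the $K$-endomorphisms of $H$ extend over it.

If $(P_k)$ is a compatible system of $\ell^k$-th roots of $P$, then $\sigma\mapsto(\sigma P_k-P_k)_k$ is a continuous cocycle on $\Gal_K$. Call $\xi_\ell\in H^1(\Gal_K,T_\ell H)$ its class. The restrictions of these cocycles to $\mathcal N$ are the components of the homomorphism $\xi$.

The group $H(\OO)$ is finitely generated, by the Mordell--Weil--Lang--N\'eron theorem and the unit theorem \cite[Chapters 2 and 6]{Lang}. Since $\OO$ is normal, $H(K)/H(\OO)$ is torsion-free. Since $\Z P$ is dense, we have an injection
\begin{equation}\label{free}
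\End_KH\hookrightarrow H(\OO),\qquad\alpha\mapsto\alpha P.
\end{equation}

\begin{lem}\label{nonzerol}
Let $W$ be a non-zero quotient of the Galois module $V_\ell H$, where $\ell\neq p$, or of $H[\ell]$, where $\ell$ is sufficiently large. Then the image of $\xi_\ell$ in $H^1(\Gal_K,W)$ is non-zero.
\end{lem}
\begin{proof}
For $\ell\neq p$ the module $V_\ell A$ is semisimple with endomorphism algebra $\End_KA\otimes\Q_\ell$. For large $\ell$ the module $A[\ell]$ is semisimple with endomorphism algebra $\End_KA\otimes\F_\ell$. These results are due to Faltings for $p=0$ \cite[Section 3, Theorem 1]{Faltings}, and to Zarhin and Mori for $p>0$ \cite[Theorem 1.2, Corollaries 2.3 and 2.7]{Zarhin}. The same statements hold for $H$. Indeed, they are clear for the split torus $B$, and a fixed Frobenius element has no common eigenvalue on the two factors, not even modulo $\ell$ if $\ell$ is large.

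Thus $W$ is a direct summand, and the projection onto it is a non-zero element $\alpha$ of $\End_KH\otimes\Q_\ell$, respectively of $\End_KH\otimes\F_\ell$. For $\ell\neq p$ the Kummer maps $H(\OO)/\ell^kH(\OO)\to H^1(\Gal_K,H[\ell^k])$ are injective. Hence so is $H(\OO)\otimes\Q_\ell\to H^1(\Gal_K,V_\ell H)$. The map \eqref{free} remains injective after tensoring with $\Q_\ell$, and with $\F_\ell$ for large $\ell$. So $\alpha\xi_\ell$, which is the class of $\alpha P$, is non-zero.
\end{proof}

This proof breaks down for $\ell=p$, because $T_pH$ only sees the \'etale part of the $p$-divisible group. We need the following results. Let $Y$ be a smooth connected variety over $\F_p$ with function field $K$, let $A$ be an abelian scheme over $Y$, and let $P\in A(Y)$. We allow ourselves to shrink $Y$. Write $A(p)$ for the $p$-divisible group of $A$. The $p$-divisible group of the $1$-motive defined by $P$ is an extension
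$$0\to A(p)\to M\to\Q_p/\Z_p\to0,$$
in which the fibre of the group scheme $M[p^k]$ over $1\in\Z/p^k\Z$ is the scheme $[p^k]^{-1}(P)$.

\begin{enumerate}
\item[(a)] The contravariant Dieudonn\'e functor $\D$, from $p$-divisible groups over $Y$ up to isogeny to $F$-isocrystals on $Y$, is exact and fully faithful. It sends \'etale groups to objects of slope $0$. See \cite{BBM} and \cite{dJ95}.
\item[(b)] The exact restriction functor from overconvergent $F$-isocrystals to $F$-isocrystals is fully faithful \cite{Kedlaya}. The objects $\D(A(p))$ and $\D(M)$ are overconvergent, and $\D(A(p))$ is semisimple in the overconvergent category. See \cite[Section 3]{Ambrosi}, and for the semisimplicity also the proof of \cite[Theorem 5.1.6]{DAddezio}.
\item[(c)] Let $\mathcal U$ be a sub-$F$-isocrystal of an overconvergent $F$-isocrystal with constant slopes, and let $\overline{\mathcal U}$ be the smallest overconvergent subobject containing $\mathcal U$. Then the slope filtrations of $\mathcal U$ and $\overline{\mathcal U}$ have the same first step, that is, the same part of minimal slope \cite[Theorem 1.2.2]{DAddezio}.
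\item[(d)] The map $\End_KA\otimes\Z_p\to\End_KA(p)$ is bijective \cite[Theorem 2.6]{dJ98}.
\end{enumerate}

The proof of the next lemma follows \cite[Section 3]{Ambrosi}, where Kummer classes with values in the whole of $V_pA$ are considered.

\begin{lem}\label{nonzerop}
Suppose that $p>0$, and let $W$ be a non-zero quotient of the Galois module $V_pH$. Then the image of $\xi_p$ in $H^1(\Gal_K,W)$ is non-zero.
\end{lem}
\begin{proof}
Since $T_pB=0$, we may assume that $H=A$. We shrink $Y=\Spec\OO$ so that it is smooth and $A$ has constant Newton polygon. Suppose that the image of $\xi_p$ is zero.

\textit{First step.} The \'etale rank of $M$ is constant, so $M$ has a maximal \'etale quotient over $Y$ \cite[Chapter II, Proposition 4.9]{Messing}. This quotient corresponds to the representation of $\pi_1(Y)$ on $T_pM=\varprojlim M[p^k](\bar K)$, which is the extension of $\Z_p$ by $T_pA$ with class $\xi_p$. By our assumption, the map $V_pA\to W$ extends to an equivariant map $T_pM\otimes\Q\to W$. The image of $T_pM$ is a lattice in $W$, and it defines an \'etale $p$-divisible group $L$ over $Y$. We obtain a morphism $M\to L$ whose restriction to $A(p)$ is surjective up to isogeny. Consider the exact sequence
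$$0\to\D(\Q_p/\Z_p)\to\D(M)\xrightarrow{\ \pi\ }\D(A(p))\to0.$$
Then $\mathcal U=\D(L)$ is a non-zero subobject of $\D(M)$, of slope $0$, on which $\pi$ is injective.

\textit{Second step.} By (b) and (c), all slopes of $\overline{\mathcal U}/\mathcal U$ are positive. The kernel of $\pi$ has slope $0$, so its intersection with $\overline{\mathcal U}$ is contained in $\mathcal U$ and hence is zero. Thus $\pi$ maps $\overline{\mathcal U}$ isomorphically onto a non-zero overconvergent subobject $\mathcal E$ of $\D(A(p))$. By (b) there is a projection of $\D(A(p))$ onto $\mathcal E$. By (a), a non-zero multiple of the composition
$$\D(A(p))\to\mathcal E\simeq\overline{\mathcal U}\subseteq\D(M)$$
comes from a morphism $\beta:M\to A(p)$. The restriction $\alpha$ of $\beta$ to $A(p)$ is non-zero, because $\D(\alpha)$ is a non-zero multiple of the projection. By (d) we have $\alpha\in\End_KA\otimes\Z_p$.

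\textit{Third step.} Choose $\alpha_k\in\End_KA$ congruent to $\alpha$ modulo $p^k$. The $K$-scheme $[p^k]^{-1}(P)$ is a torsor under the kernel of $[p^k]$ on $A$, and it is embedded both in $A$ and in $M[p^k]$. So $\alpha_k-\beta$ defines a morphism from this torsor to $A$. This morphism is invariant under translations, since $\alpha_k$ and $\beta$ agree on the kernel of $[p^k]$. By flat descent it is constant, equal to a point $Q_k\in A(K)$. As $p^k\beta$ vanishes on $M[p^k]$, we have $p^kQ_k=\alpha_kP$. In particular $Q_k\in A(\OO)$.

Therefore $\alpha P$ is divisible by every power of $p$ in the finitely generated $\Z_p$-module $A(\OO)\otimes\Z_p$, and so it is zero. This is a contradiction, because \eqref{free} remains injective after tensoring with $\Z_p$.
\end{proof}

Let $\mathcal G=\Gal_K/\mathcal N$. It is a closed subgroup of $\prod_{\ell}\GL(T_\ell H)$, and we call $\mathcal G_\ell$ its image in $\GL(T_\ell H)$.

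\begin{lem}\label{vanish}
Let $W$ be a quotient of the Galois module $V_\ell H$, where $\ell$ is arbitrary, or of $H[\ell]$, where $\ell$ is sufficiently large. Then $H^1(\mathcal G,W)=0$.
\end{lem}
\begin{proof}
We call the two cases rational and finite. Put $r=b!$. Put $\mathfrak e=\End(V_\ell A)\oplus\End(V_\ell B)$ in the rational case and $\mathfrak e=\End(A[\ell])\oplus\End(B[\ell])$ in the finite case, where we take all linear endomorphisms. Let $\phi$ be a Frobenius element over a prime which is good for $\{\ell\}$. In the finite case we use the same $\phi$ for all large $\ell$. We claim:
\begin{enumerate}
\item[($*$)] $r(\phi^r-1)$ is invertible on $W$, and no eigenvalue of $\phi$ on $W$ is an eigenvalue of the conjugation by $\phi$ on $\mathfrak e$.
\end{enumerate}
In the rational case, the eigenvalues on $W$ are algebraic numbers with all complex absolute values greater than $1$. The eigenvalues on $\mathfrak e$ and the $r$-th roots of unity have all absolute values equal to $1$. The finite case follows because two fixed coprime polynomials over $\Q$ remain coprime modulo almost every $\ell$.

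\textit{First step.} Let $\mathcal K$ be the kernel of $\mathcal G\to\mathcal G_\ell$. We show that every continuous $\mathcal G$-equivariant homomorphism $f:\mathcal K\to W$ is zero. Let $\mathcal P$ be a pro-$\ell$ Sylow subgroup of $\mathcal K$. The image of $f$ is a pro-$\ell$ group, so it equals $f(\mathcal P)$. By the Frattini argument, some $\psi\in\mathcal K\phi$ normalizes $\mathcal P$.

For $\ell'\neq\ell$, the image of $\mathcal P$ in $\GL(T_{\ell'}H)$ is a finite $\ell$-group. In a suitable basis over $\bar\Q_{\ell'}$ it therefore consists of monomial matrices. The $r$-th powers of its elements generate a diagonal group, which is normalized by $\psi$. This group has at most $b$ simultaneous eigenspaces and $\psi$ permutes them, so $\psi^r$ centralizes it. As this holds for every $\ell'\neq\ell$, the element $\psi^r$ commutes with $x^r$ for all $x\in\mathcal P$. Hence $r(\phi^r-1)f(x)=0$, and $f=0$ by ($*$).

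By the inflation-restriction sequence, it remains to prove that $H^1(\mathcal G_\ell,W)=0$.

\textit{Second step: the rational case.} Let $z$ be a continuous cocycle. Since $\phi-1$ is invertible on $W$, after subtracting a coboundary we have $z(\phi)=0$. Then $z(\phi g\phi^{-1})=\phi z(g)$ for all $g$. The map $g\mapsto(z(g),g)$ is a continuous, hence analytic, homomorphism of $\ell$-adic Lie groups $\mathcal G_\ell\to W\rtimes\mathcal G_\ell$. The differential of $z$ is a $\phi$-equivariant linear map from $\operatorname{Lie}\mathcal G_\ell\subseteq\mathfrak e$ to $W$, and it is zero by ($*$). So our homomorphism agrees with $g\mapsto(0,g)$ on an open subgroup. Restriction to an open subgroup is injective on $H^1(\mathcal G_\ell,W)$, because $W$ is a $\Q$-vector space. Thus $z$ is a coboundary.

\textit{Third step: the finite case.} Let $\mathcal G_\ell(k)$ be the subgroup of $\mathcal G_\ell$ acting trivially on $H[\ell^k]$. Suppose that $f:\mathcal G_\ell(1)\to W$ is a non-zero continuous equivariant homomorphism, and let $k$ be maximal such that $f$ is non-zero on $\mathcal G_\ell(k)$. Then $f$ induces a non-zero map on $\mathcal G_\ell(k)/\mathcal G_\ell(k+1)$. This quotient embeds equivariantly in $\mathfrak e$ through $1+\ell^kx\mapsto x$, which contradicts ($*$). Hence $H^1(\mathcal G_\ell,W)=H^1(\Delta,W)$, where $\Delta$ is the image of $\mathcal G_\ell$ in $\GL(H[\ell])$.

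By \cite[Theorem E]{Nori}, if $\ell$ is large in terms of $b$ then $H^1(\Delta,\F_\ell^b)=0$ for every subgroup $\Delta$ of $\GL_b(\F_\ell)$ acting semisimply. We saw in Lemma~\ref{nonzerol} that $H[\ell]$ is semisimple for large $\ell$. As $W$ is then a direct summand of $H[\ell]$, we conclude.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{kummer}]
The image of $\xi$ is closed, so it is the product of its projections $\Xi_\ell\subseteq T_\ell H$. These are Galois-stable $\Z_\ell$-submodules. Let $W$ be $V_\ell H/\Q_\ell\Xi_\ell$ or, for large $\ell$, let it be $T_\ell H/(\Xi_\ell+\ell T_\ell H)$. The image of $\xi_\ell$ in $H^1(\Gal_K,W)$ vanishes on $\mathcal N$. So it comes from $H^1(\mathcal G,W)$, and it is zero by Lemma~\ref{vanish}. Lemmas~\ref{nonzerol} and~\ref{nonzerop} force $W=0$. Thus $\Xi_\ell$ is open for every $\ell$, and by Nakayama's lemma $\Xi_\ell=T_\ell H$ for large $\ell$.
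\end{proof}

\section{On the size of the density}

Theorems~\ref{mainintro} and~\ref{sizeintro} are the case $S=\{\ell\}$ of Theorems~\ref{main} and~\ref{size} below.

We return to the notation of Section~\ref{prelim} and apply Theorem~\ref{kummer} to the point $P=R-X$ over the field $K(X)$. The group $\mathcal N$ is now the subgroup fixing all torsion points of $G_R(\bar K)$, so it is normal in $\Gal_K$. Call $\kappa$ the index of $\xi(\mathcal N)$ in $\prod_\ell T_\ell H$. It does not depend on $S$. Put $\kappa_S=\prod_{\ell\in S}\ell^{v_\ell(\kappa)}$.

Let $(P_k)$ be a compatible system of $m^k$-th roots of $P$ in $H(\bar K)$, and let $X'_k$ be the $m^k$-th root of $X'$ in the group $\Z X'$. Then
$$e_0=(P_k+X'_k)_{k\geq0}$$
is a point of $E_{X_S}$. Evaluating on $e_0$, we see that $\nu\in\mathcal N$ acts on $E$ as the translation by the projection of $\xi(\nu)$ to $\Lambda$. These translations form a Galois-stable subgroup $\Lambda_0$ of $\Lambda$ of index $\kappa_S$.

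For $T\in\Omega$, let $U_T$ be the stabilizer of $T$ in $\Gal_K$. It acts on the set $E_T/\Lambda_0$, which has $\kappa_S$ elements. Choose one element in each orbit, and call $U_1,\ldots,U_t$ the stabilizers of these elements. They are open subgroups of $\Gal_K$, and $1\leq t\leq\kappa_S$.

\begin{thm}\label{formula}
For every $T\in\Omega$ we have
$$\dens\Gamma(T)=\sum_{j=1}^t\int_{U_j}\frac{d\mu_{U_j}(\sigma)}{h(\sigma)}.$$
Moreover, $h$ takes the same finite values on $\tau^{-1}(T)$ and on $U_1\cup\cdots\cup U_t$.
\end{thm}
\begin{proof}
The set $\tau^{-1}(T)$ is contained in $U_T$, and the preimages of the conjugates of $T$ are disjoint and have the same measure. So Theorem~\ref{exist} gives $\dens\Gamma(T)=\mu_{U_T}(\tau^{-1}(T))$.

Fix a regular $\sigma\in U_T$, and call $w(\sigma)$ the number of its fixed points on $E_T/\Lambda_0$. Consider the injective affine map
$$\theta:E_T\to\Lambda,\qquad e\mapsto e-\sigma e.$$
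It multiplies Haar measure by $1/h(\sigma)$. The set $\theta^{-1}(\Lambda_0)$ is the union of the $w(\sigma)$ orbits of $\Lambda_0$ which are fixed by $\sigma$. So $\theta(E_T)\cap\Lambda_0$ has relative measure $w(\sigma)/h(\sigma)$ in $\Lambda_0$. For $\nu\in\mathcal N$, the element $\nu\sigma$ has a fixed point in $E_T$ if and only if the translation vector of $\nu$ lies in $\theta(E_T)$. We deduce that
\begin{equation}\label{fibre}
\mu_{\mathcal N}\{\nu:\ \tau(\nu\sigma)=T\}=w(\sigma)/h(\sigma).
\end{equation}

Integrating over $\sigma$ and using Corollary~\ref{null}, we find $\dens\Gamma(T)=\int_{U_T}w/h\;d\mu_{U_T}$. Now $w$ is the sum of the characteristic functions of the stabilizers of the elements of $E_T/\Lambda_0$. The $j$-th orbit has $[U_T:U_j]$ elements, and their stabilizers are conjugate to $U_j$. Since $h$ is a class function, the formula follows.

If $\tau(\sigma)=T$ then $w(\sigma)>0$, so $\sigma$ is conjugate to an element of some $U_j$. Conversely, let $\sigma\in U_j$ be regular. By \eqref{fibre} there is $\nu\in\mathcal N$ with $\tau(\nu\sigma)=T$, and $h(\nu\sigma)=h(\sigma)$. This proves the last assertion.
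\end{proof}

\begin{thm}\label{size}
Let $T\in G[m^\infty]$. The set $\Gamma(T)$ is non-empty if and only if $T\in\Omega$. In that case, with $C$ as in Lemma~\ref{cover},
$$\frac1{C\,N(T)}\ \leq\ \dens\Gamma(T)\ \leq\ \frac{\kappa_S}{N(T)},\qquad\text{where}\quad N(T)=\min_{\p\in\Gamma(T)}\#H(k_\p)[m^\infty].$$
The number $N(T)$ is the minimum of $h$ on $U_1\cup\cdots\cup U_t$. If $\kappa_S=1$, it is the least value of $\#H(k_{\mathfrak w})[m^\infty]$ for the primes $\mathfrak w$ of $K(T)$ over good primes, and this value is taken with positive density.
\end{thm}
\begin{proof}
If $T\notin\Omega$ then $\Gamma(T)$ is empty, because $\tau$ takes values in $\Omega$. Let $T\in\Omega$. The open group $U_1$ contains regular elements, so $h$ has a finite minimum $N$ on $U_1\cup\cdots\cup U_t$. By Theorem~\ref{formula}, this is also its minimum on $\tau^{-1}(T)$. The set where $\tau=T$ and $h=N$ is open and non-empty, so it contains a Frobenius element over a good prime. By Lemma~\ref{frob}, $\Gamma(T)$ is non-empty and $N=N(T)$.

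Each integral in Theorem~\ref{formula} is at most $1/N$, which gives the upper bound. Choose $j$ and $\sigma\in U_j$ with $h(\sigma)=N$. By Lemma~\ref{cover}, the $j$-th integral is at least $1/(CN)$.

If $\kappa_S=1$ then $t=1$ and $U_1=\Gal_{K(T)}$. The last assertion follows from Lemma~\ref{frob} and the Chebotarev Density Theorem over $K(T)$.
\end{proof}

We now bound the density in terms of the order of $T$ alone.

\begin{thm}\label{order}
There is $c_S>0$, depending only on $K$, $G$, $R$ and $S$, such that for every $T\in\Omega$
$$\dens\Gamma(T)\ \geq\ c_S\prod_{\ell\in S}\ell^{-b_\ell\lord T}.$$
If $p=0$, one can take $c_S=c_1\prod_{\ell\in S}(1-1/\ell)^{c_2}$, where $c_1>0$ and $c_2\geq0$ do not depend on $S$.
\end{thm}
\begin{proof}
Call $d$ the order of $T$.

\textit{First step.} Let $K_1$ be a finite extension of $K$, independent of $S$ and $T$, which splits $B$ and over which $X$ and all $\kappa$-th roots of $P$ in $H$ are defined. Every $\sigma\in\Gal_{K_1}$ fixes $X'$ and the $\kappa_S$-th roots of $P$, so $\sigma e_0-e_0\in\kappa_S\Lambda=\kappa\Lambda$. The point $T-X_S$ is killed by $n_Rd$, so $E_T\subseteq e_0+(n_Rd)^{-1}\Lambda$. Since $\kappa\Lambda\subseteq\Lambda_0$, we obtain:
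\begin{equation}\label{inU}
\text{if $\sigma\in\Gal_{K_1}$ and $(\sigma-1)\Lambda\subseteq\kappa n_Rd\,\Lambda$, then $\sigma\in U_1$.}
\end{equation}

\textit{Second step.} The elements $\phi\in\Gal_{K_1}$ with $(\phi-1)\Lambda\subseteq4m\kappa n_R\Lambda$ form an open subgroup which does not depend on $T$. Fix a regular element $\phi$ in it. For $\ell\in S$, the action of $\phi$ on $T_\ell H$ is congruent to $1$ modulo $4\ell$. By the binomial formula, $\phi^d-1$ is then $d(\phi-1)$ times an automorphism of $T_\ell H$. Hence $\phi^d\in U_1$ by \eqref{inU}, and
$$N(T)\leq h(\phi^d)=h(\phi)\prod_{\ell\in S}\ell^{b_\ell v_\ell(d)}.$$
Theorem~\ref{size} gives the first assertion, with $c_S=1/(C\,h(\phi))$.

\textit{Third step.} From now on $p=0$, and we may assume that $b>0$. We use a theorem of Serre, see \cite[Th\'eor\`eme 3]{Wintenberger}: for an abelian variety over a number field there is an integer $u\geq1$ such that, for every $\lambda\in\hat\Z^\times$, some Galois automorphism acts on the torsion points as $\lambda^u$. The same holds over $K_1$. Indeed, we can specialize at a point of good reduction whose residue field is a number field; the torsion specializes isomorphically, and the automorphism lifts to a decomposition group.

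Apply this to the product of $A$ and an auxiliary elliptic curve. By the Weil pairing on the curve, the automorphism $\sigma_\lambda\in\Gal_{K_1}$ so obtained acts on the roots of unity as $\lambda^{2u}$. So it acts as $\lambda^u$ on the torsion of $A$ and as $\lambda^{2u}$ on the torsion of $B$.

Put $y=4ub+4$. For $\ell\in S$ define
$$k_\ell=v_\ell(y!\,\kappa n_Rd),\qquad J_\ell=\{\lambda_\ell\in\Z_\ell^\times:\ \lambda_\ell\equiv1\bmod\ell^{k_\ell}\}.$$
For $\lambda\in\prod_{\ell\in S}J_\ell\subseteq\hat\Z^\times$ we have $\sigma_\lambda\in U_1$ by \eqref{inU}. So the integral over $U_1$ in Theorem~\ref{formula} does not change if we replace $h(\sigma)$ by $h(\sigma_\lambda\sigma)$. After averaging over $\lambda$, it suffices to bound from below the mean value in $\lambda$ of
$$\frac1{h(\sigma_\lambda\sigma)}=\prod_{\ell\in S}\ \prod_{i=1}^b|\lambda_\ell^{u_i}-\beta_{\ell i}|_\ell,$$
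uniformly in $\sigma$. Here $u_i\in\{u,2u\}$, and the units $\beta_{\ell i}\in\bar\Q_\ell$ are the inverses of the eigenvalues of $\sigma$ on $V_\ell H$. This mean is $\prod_{\ell\in S}I_\ell$, where $I_\ell$ is the mean of the inner product over $J_\ell$.

\textit{Fourth step.} Suppose that $k_\ell=0$, so that $\ell>y$. Each of the $b$ factors equals $1$ outside at most $2u$ residue classes modulo $\ell$. Hence $I_\ell\geq1-2ub/(\ell-1)$.

Suppose that $k_\ell>0$, and notice that $k_\ell\geq2$ if $\ell=2$. Then $|x^{u_i}-x'^{u_i}|_\ell=|u_i|_\ell\,|x-x'|_\ell$ for $x,x'\in J_\ell$. So for $j\geq1$, the elements $x\in J_\ell$ with $|x^{u_i}-\beta_{\ell i}|_\ell<|2u|_\ell\,\ell^{1-j-k_\ell}$ lie in a single class modulo $\ell^{k_\ell+j}$. This class has relative measure $\ell^{-j}$, so
$$I_\ell\geq(1-b\ell^{-j})\bigl(|2u|_\ell\,\ell^{1-j-k_\ell}\bigr)^b.$$
For the finitely many $\ell\leq y$ we take $j=b+1$, and find that $I_\ell\,\ell^{bk_\ell}$ is bounded below by a positive constant depending only on $u$ and $b$. For $\ell>y$ we take $j=1$. Whether or not $k_\ell$ is zero, for $\ell>y$ we get
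$$I_\ell\,\ell^{bk_\ell}\ \geq\ 1-\frac{2ub}{\ell-1}\ \geq\ \Bigl(1-\frac1\ell\Bigr)^{8ub}.$$
Since $\prod_{\ell\in S}\ell^{k_\ell}\leq y!\,\kappa n_Rd$, the second assertion holds with $c_2=8ub$.
\end{proof}

\begin{thm}\label{main}
Let $K$, $G_i$, $R_i$, $G$ and $R$ be as in Theorem~\ref{mainintro}, and let $S$ be any non-empty finite set of rational primes. Given integers $a_{\ell i}\geq0$ for $\ell\in S$ and $i\in I$, the set
$$\Gamma=\{\p:\ \forall\ell\in S\ \ \forall i\in I\ \ \lord(R_i\bmod\p)=a_{\ell i}\}$$
has a density, and the following conditions are equivalent:
\begin{enumerate}
\item[(i)] $\Gamma$ is not negligible;
\item[(ii)] $\Gamma$ contains a good prime;
\item[(iii)] for each $\ell\in S$, some torsion point $(T_1,\ldots,T_n)$ of $G^1_R(\bar K)$ has $\lord T_i=a_{\ell i}$ for all $i\in I$;
\item[(iv)] $\dens\Gamma\geq c_S\prod_{\ell\in S}\ell^{-b_\ell\max_ia_{\ell i}}$, where $c_S$ is as in Theorem~\ref{order}.
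\end{enumerate}
\end{thm}
\begin{proof}
We take for $G$ the product of models of the $G_i$. Let $\mathcal T$ be the Galois-stable set of points $T\in G[m^\infty]$ with $\lord T_i=a_{\ell i}$ for all $\ell$ and $i$. By Lemmas~\ref{good} and~\ref{frob}, the good primes in $\Gamma$ are exactly those in $\Gamma(\mathcal T)$. So the density exists by Theorem~\ref{exist}.

The implications (iv)$\Rightarrow$(i)$\Rightarrow$(ii) are clear. If (ii) holds then $\mathcal T$ meets $\Omega$, which gives (iii). Assume (iii), and for each $\ell\in S$ take the $\ell$-primary component of the given torsion point. It differs from the $\ell$-primary component of $X$ by an element of $H[\ell^\infty]$. Thus the sum $T$ of these components lies in $\Omega\cap\mathcal T$. We have $\Gamma(T)\subseteq\Gamma$ and $\lord T=\max_ia_{\ell i}$, so (iv) follows from Theorem~\ref{order}.
\end{proof}

The next example shows that the lower bound has the right order of magnitude, for every value of the Betti number, as a function both of $\ell$ and of $\max_ia_i$.

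\begin{exa}\label{sharp}
Let $K=\Q$, let $G_i=\mathbb G_m$, and let $R_1,\ldots,R_n$ be distinct prime numbers. Then $G_R=\mathbb G_m^n$ and $b_\ell=n$. Prescribe the valuations $(a,0,\ldots,0)$ with $a\geq1$. The possible $\ell$-parts are the points $T=(\zeta,1,\ldots,1)$ with $\zeta$ of order $\ell^a$, and they form one Galois orbit. Every prime in $\Gamma(T)$ is congruent to $1$ modulo $\ell^a$, so $N(T)\geq\ell^{na}$. By Theorems~\ref{mainintro} and~\ref{sizeintro}, for all $\ell$ and $a$ we have
$$c\,\ell^{-na}\leq\dens\Gamma\leq\kappa\,\ell^{-na}.$$
\end{exa}

\begin{exa}\label{charp}
Let $K=\F_2(x)$, $G=\mathbb G_m$ and $R=x$. For an odd prime $\ell$, consider the set $\Gamma_\ell=\{\p:\lord(R\bmod\p)=1\}$.

The set $\Gamma_3$ has positive Dirichlet density and contains no prime of odd degree. There are asymptotically twice as many primes of degree at most $2k+1$ as of degree at most $2k$. So $\Gamma_3$ has no natural density.

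Now let $\ell\nmid2\kappa$. Call $f$ the order of $2$ modulo $\ell$, and put $k=v_\ell(2^f-1)=v_\ell(2^{\ell-1}-1)$. The roots of unity $T$ of order $\ell$ form $(\ell-1)/f$ Galois orbits. Each of them has $K(T)=\F_{2^f}(x)$ and hence $N(T)=\ell^k$. By Theorem~\ref{sizeintro},
$$\frac{\ell-1}{2f\ell^k}\leq\dens\Gamma_\ell\leq\frac{\ell-1}{f\ell^k}.$$
Since $f$ tends to infinity with $\ell$, a bound $\dens\Gamma_\ell\geq c/\ell$ with $c>0$ independent of $\ell$ holds if and only if $\ell^2$ divides $2^{\ell-1}-1$ for only finitely many $\ell$. Whether this is so is an open problem.
\end{exa}

\begin{rem}\label{semiab}
If $\ell=p$, Theorem~\ref{mainintro} holds for arbitrary semi-abelian varieties $G_i$.
\end{rem}
\begin{proof}
Let $\pi$ be the product of the projections of the $G_i$ onto their abelian quotients. A torus in characteristic $p$ has no point of order $p$. So each projection preserves $\ord_p$ on torsion points, over $\bar K$ and over the residue fields. The map $\pi$ sends $G^0_R$ onto the identity component of the closure of $\Z\pi(R)$, and a surjection of semi-abelian varieties is surjective on torsion points. Since $G^1_R$ is a translate of $G^0_R$ by a torsion point, neither the criterion nor $b_p$ changes if we replace $R$ by $\pi(R)$.
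\end{proof}

Finally, for a single point we obtain the extension of \cite[Main Theorem]{Per09} to all characteristics:

\begin{cor}\label{onepoint}
Let $K$, $G$ and $R$ be as in the introduction, let $\ell$ be any rational prime and let $a\geq0$. The set $\{\p:\lord(R\bmod\p)=a\}$ has positive density if $a=v_\ell(n_R)$, or if $a>v_\ell(n_R)$ and $b_\ell>0$. In all other cases it is negligible. In particular, $n_R$ is the largest integer which divides the order of $(R\bmod\p)$ outside a negligible set of primes.
\end{cor}
\begin{proof}
For $S=\{\ell\}$ we have $\Omega=X_S+H[\ell^\infty]$. Both $X_S$ and its image in $G_R/H$ have order $\ell^{v_\ell(n_R)}$, and $H[\ell^\infty]\simeq(\Q_\ell/\Z_\ell)^{b_\ell}$. So the values of $\lord$ on $\Omega$ are those listed, and we apply Theorem~\ref{main}.
\end{proof}

\end{document}
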